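\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Stability of localization for radial potentials]{Sharp thresholds for the stability of localization for radial random potentials on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

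\begin{abstract}
We add a potential of size $\kappa$ to a random radial Schr\"odinger operator on a tree with branching number $k$. For transversally periodic perturbations we prove dynamical localization at all energies for every period up to $\exp(\kappa^{-1}|\log\kappa|^{-5})$. This range is optimal up to the power of the logarithm. For a weak Anderson perturbation we find a transition where the Lyapunov exponent $\gamma$ of the radial problem equals $\frac12\log k$: the spectrum is pure point where $\gamma$ is larger and purely absolutely continuous where it is smaller. This answers a question of Froese, Lee, Sadel, Spitzer and Stolz. Where $\gamma>\frac{1+\sqrt5}{4}\log k$, localization survives every small perturbation.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\BB$ be the rooted tree in which each vertex has $k\ge2$ children, and let $\Delta$ be its adjacency operator. The spectral type of $-\Delta$ plus a random potential depends on how the potential is correlated across the tree.

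For independent, identically distributed potentials there is localization at large disorder \cite{A,AM} and absolutely continuous spectrum at small disorder \cite{K,ASW}. Aizenman and Warzel \cite{AW1} discovered that rare resonances produce absolutely continuous spectrum as soon as the Green function decays more slowly than the volume grows. More recently, mobility edges have been established for large $k$ \cite{AL}, and the resonance method has been carried over to a hyperbolic lattice \cite{BO}.

A random radial potential, in contrast, leads to a direct sum of one-dimensional Anderson models and hence to localization at every disorder, see \cite{DFS}. Transversal oscillations that are large enough compared with the radial disorder can restore absolutely continuous spectrum \cite{FHS}. The work closest to ours is that of Froese, Lee, Sadel, Spitzer and Stolz \cite{FLSSS}. They proved that for $k=2$ the spectrum stays pure point under a small random perturbation of transversal period two. They asked what happens under a small Anderson perturbation, and whether pure point spectrum survives every small deterministic perturbation. We know of no later work on these questions. Here we extend their theorem to an essentially optimal range of periods and answer both questions.

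We write $|x|$ for the distance from $x$ to the root $0$, $S_n$ for the sphere $\{|x|=n\}$, and $P_n$ for the projection onto $\ell^2(S_n)$. Further, $x^-$ is the parent of $x$, $N(x)$ is the set of its children, and $\BB_x$ is the forward tree with root $x$. We consider
\begin{equation}
H=-\Delta+Q_r+W,\qquad Q_r(x)=q_{|x|},
\end{equation}
where $W$ is a bounded real potential. The following is assumed throughout.

\begin{assumptions}
The $q_n$, $n\ge0$, are independent, with a common bounded density $\nu$ supported in $[-K,K]$.
\end{assumptions}

Let $h$ be the Jacobi matrix on $\ell^2(\NN_0)$ with diagonal entries $q_n$ and off-diagonal entries $-\sqrt k$. Its almost sure spectrum is $\Sigma=[-2\sqrt k,2\sqrt k]+\supp\nu$. Its Lyapunov exponent $\gamma(E)$ is the growth rate of products of the matrices $\left(\begin{smallmatrix}(q_n-E)/\sqrt k&-1\\1&0\end{smallmatrix}\right)$. It is continuous and strictly positive on $\RR$, see e.g.\ \cite{B}.

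We say that $H$ is \emph{dynamically localized} in an interval $I$ if there are $C,c>0$ with
\begin{equation}\label{dl}
\EE\Big[\sup_{|f|\le\one_I}\|P_nf(H)P_m\|\Big]\le Ck^me^{-c(n-m)},\qquad n>m\ge0,
\end{equation}
where the supremum runs over Borel functions. By the RAGE theorem, the spectrum in $I$ is then almost surely pure point.

Number the vertices of $S_n$ by $0,\dots,k^n-1$, so that the children of $x$ are $kx,\dots,kx+k-1$. We say that $W$ has \emph{transversal period} $p$ if on each sphere $W(x)$ depends only on $x\bmod p$. No relation between different spheres is required.

\begin{theorem}\label{per}
There is a $\kappa_0>0$ such that the following holds for $0<\kappa\le\kappa_0$.
\begin{enumerate}[{\rm(i)}]
\item If $\|W\|_\infty\le\kappa$ and $W$ has a transversal period $p\le\exp(\kappa^{-1}|\log\kappa|^{-5})$, then $H$ is dynamically localized in $\RR$.
\item If $\min_\Sigma\gamma<\frac12\log k$, then there is a $W$ with $\|W\|_\infty\le\kappa$ and a transversal period $p\le\exp(\kappa^{-1}|\log\kappa|^{5})$ for which $H$ almost surely has some absolutely continuous spectrum.
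\end{enumerate}
\end{theorem}

Next we let $W$ be an Anderson potential.

\begin{assumptions}\label{ass2}
The variables $Q_A(x)$, $x\in\BB$, are independent of each other and of $Q_r$, with a common bounded density $\rho$ supported in $[-1,1]$.
\end{assumptions}

For $W=\kappa Q_A$, the usual Weyl sequence argument gives $\sigma(H)=\Sigma+\kappa\supp\rho$ almost surely.

\begin{theorem}\label{and}
Let $W=\kappa Q_A$ with $Q_A$ as in Assumptions \ref{ass2}, and let $I$ be a compact interval.
\begin{enumerate}[{\rm(i)}]
\item If $\gamma>\frac12\log k$ on $I$, then for all small $\kappa>0$ the operator $H$ is dynamically localized in $I$.
\item If $\gamma<\frac12\log k$ on $I$, then for all small $\kappa>0$ the spectrum of $H$ in $I$ is almost surely purely absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor}
If $K$ is small enough, depending on $k$, then for all small $\kappa>0$ the whole spectrum of $-\Delta+Q_r+\kappa Q_A$ is almost surely purely absolutely continuous, although it is pure point for $\kappa=0$.
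\end{coro}

By Fubini's theorem, arbitrarily small deterministic perturbations can therefore remove all point spectrum. They cannot do so where $\gamma$ is large.

\begin{theorem}\label{det}
Let $I$ be a compact interval on which $\gamma>\frac{1+\sqrt5}{4}\log k$. There is a $\kappa_0>0$ such that $H$ is dynamically localized in $I$ for every $W$ with $\|W\|_\infty\le\kappa_0$.
\end{theorem}

\begin{remark}
The constants in Theorems \ref{per}(i) and \ref{det} are uniform in $W$, so $W$ may be random and independent of $Q_r$. In all localization statements, $q_0$ may have any other bounded density of compact support, since Section \ref{secloc} uses \eqref{fmb} below only for $y\neq0$. Thus Theorem \ref{per}(i) contains \cite[Theorem 1.1]{FLSSS}, which concerns $k=p=2$.
\end{remark}

The localization statements follow from a fractional moment bound in the spirit of \cite{AM}. Let $H_y$ be the restriction of $H$ to $\BB_y$. A superscript $D$ indicates the further restriction to $\{|x|\le D\}$.

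\begin{theorem}\label{fm}
Let $I$ be a compact interval and let $W$ be as in Theorem \ref{per}(i), \ref{and}(i) or \ref{det}. In the last two cases assume the corresponding bound for $\gamma$ on $I$. If $\kappa$, respectively $\kappa_0$, is small enough, there are $t,c,C>0$ such that for $E\in I$ and $|y|\le n\le D$,
\begin{equation}\label{fmb}
\EE\big[\|P_n(H_y^D-E)^{-1}\delta_y\|^t\big]\le Ce^{-c(n-|y|)}.
\end{equation}
\end{theorem}

The thresholds have a simple interpretation. There are $k^n$ sites in $S_n$, each coupled to the root with amplitude about $k^{-n/2}e^{-\gamma n}$. Resonances should prevail if the product of these numbers grows, which means $\gamma<\frac12\log k$. This is the mechanism of \cite{AW1}. A perturbation of size $\kappa$ can cause a resonance only about once in $1/\kappa$ spheres, and it must distinguish the branches over that distance. This suggests $\log p\approx1/\kappa$.

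The proofs of resonant delocalization in \cite{AW1,BO} count resonant sites by a second moment argument. In our model all branches share the radial disorder, and we need a quantitative result that also covers finite periods. We use a first moment argument instead. A given vertex of $S_n$ carries on average at most the fraction $k^{-n}$ of the current leaving the root, and resonances would violate this bound.

The paper is organized as follows. Section \ref{secloc} derives dynamical localization from Theorem \ref{fm}. Section \ref{secblock} states an estimate for a block of consecutive spheres, and Section \ref{secfm} iterates it to prove Theorem \ref{fm}. The key estimate for delocalization is proved in Section \ref{seckey} and applied in Section \ref{secac}. The block estimate is proved in Section \ref{secapp}.

Some questions remain open.
\begin{enumerate}[(i)]
\item We have not determined the best constant in Theorem \ref{det}. By Theorem \ref{and}(ii), $\frac{1+\sqrt5}{4}\approx0.81$ cannot be replaced by a number below $\frac12$.
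\item Can the factor $k^m$ in \eqref{dl} be removed for periodic $W$? This uniform version is also asked for in \cite{FLSSS}.
\item Do the results extend to singular radial distributions?
\end{enumerate}

\section{Proof of Theorems \ref{per}(i), \ref{and}(i) and \ref{det}}\label{secloc}

We assume Theorem \ref{fm}. For Theorem \ref{per}(i), let $I$ contain $[-2\sqrt k-K-1,2\sqrt k+K+1]$, and hence the spectrum. The hypotheses on $\gamma$ persist on a slightly larger interval, so by approximation it suffices to prove \eqref{dl} for continuous $f$. Since $H^D\to H$ strongly, Fatou's lemma reduces this to a bound for $H^D$ that is uniform in $D\ge n$.

Put $\lambda=e^{-c(n-m)/(2t)}$. Let $B$ be the set of $E\in I$ such that, for some $y\in S_{m+1}$, either $E\in\sigma(H_y^D)$ or $\|P_n(H^D_y-E)^{-1}\delta_y\|>\lambda$. By \eqref{fmb}, its Lebesgue measure satisfies $\EE|B|\le Ck^me^{-c(n-m)/2}$. The set $B$ does not depend on $q_m$, and spectral averaging gives $\int\tr\big(P_m\one_B(H^D)\big)\,dq_m\le k^m|B|$. Hence
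\[
\EE\|\one_B(H^D)P_m\|\le\big(\|\nu\|_\infty k^m\,\EE|B|\big)^{1/2}\le Ck^me^{-c(n-m)/4}.
\]
Now let $\phi$ run through an orthonormal eigenbasis of $H^D$. If the eigenvalue $E$ of $\phi$ lies in $I\setminus B$, then $\phi|_{\BB_y}=\phi(y^-)(H_y^D-E)^{-1}\delta_y$ for $y\in S_{m+1}$. Thus $\|P_n\phi\|\le\sqrt k\,\lambda\|P_m\phi\|$, and for $|f|\le\one_I$,
\[
\|P_n(f\one_{I\setminus B})(H^D)P_m\|\le\sqrt k\,\lambda\sum_\phi\|P_m\phi\|^2=\sqrt k\,\lambda\,k^m.
\]
Adding the two bounds proves \eqref{dl}. \qed

\section{Estimate for a single block}\label{secblock}

From now on $I$ is a compact interval, $E\in I$ and $\|W\|_\infty\le1$. We put
\[
\ell=\ell(E):=\gamma(E)+\tfrac12\log k,\qquad\gamma_*:=\min_I\gamma>0.
\]
Unless stated otherwise, constants $c,C$ depend only on $k,\nu,\rho,I$ and on auxiliary parameters $s,\epsilon$. The $\sigma$-algebra $\Ff_j$ is generated by the $q_i$ and $W|_{S_i}$ with $i\ge j$.

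Let $G_x$ be the Green function of $H_x$ at the energy $z$, and put $G=G_0$ and $g_x=G_x(x,x)$. With $[x,y]$ denoting the path from $x$ to $y\in\BB_x$, one has the standard identities
\begin{equation}\label{rec}
\frac1{g_x}=q_{|x|}+W(x)-z-\sum_{y\in N(x)}g_y,\qquad G_x(x,y)=\prod_{u\in[x,y]}g_u.
\end{equation}
We use them mainly in the following two \emph{real settings}:
\begin{enumerate}[(a)]
\item $H$ is replaced by $H^D$, and $z=E$;
\item $z=E+i0$, and all $g_x$ are almost surely finite and real.
\end{enumerate}
In both, the Green function on $\{|x|\le L\}$ is the inverse of a real symmetric matrix. The deeper spheres enter this matrix only through the $\Ff_{L+1}$-measurable numbers $g_y$, $y\in S_{L+1}$. Every matrix that we invert is almost surely invertible, because its determinant is a nonzero polynomial in the $q_j$.

For a real symmetric matrix $A$, Boole's identity and polarization give (see \cite{AW2})
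\begin{equation}\label{boole}
\big|\{t\in\RR:|\langle u,(A+t)^{-1}v\rangle|>\lambda\}\big|\le C\|u\|\|v\|/\lambda.
\end{equation}
We also recall that if $\PP(|X|>\lambda)\le a/\lambda$ for all $\lambda>0$, then for $0<s<1$ and any event $B$,
\begin{equation}\label{kolm}
\EE\big[|X|^s;B\big]\le(1-s)^{-1}a^s\,\PP(B)^{1-s}.
\end{equation}

\begin{lemma}\label{apriori}
In a real setting, let $G'$ be the Green function of the restriction of $H$ to $\BB_x$ or to $\BB\setminus\BB_x$.
\begin{enumerate}[{\rm(i)}]
\item Averaging only over $q_{|u|}$ and $q_{|v|}$, one has $\PP(|G'(u,v)|>\lambda)\le C/\lambda$.
\item If $W=\kappa Q_A$, then averaging only over $W(u)$ and $W(v)$, one has $\PP(|G'(u,v)|>\lambda)\le C/(\kappa\lambda)$.
\item $\EE[(\log|g_x|)^2]\le C$. This also holds for $z=E+i\eta$, $0<\eta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|u|\ne|v|$, the compression of $G'$ to these two spheres is $(A+q_{|u|}P_{|u|}+q_{|v|}P_{|v|})^{-1}$, where $A$ does not depend on the two variables. Fix their difference, which ranges over a bounded set, and apply \eqref{boole} to their common shift. If $|u|=|v|$, apply \eqref{boole} directly. This proves (i), and compressing to $\{u,v\}$ proves (ii). Averaging over $q_{|x|}$ in \eqref{rec} gives $\PP(|g_x|>\lambda)\le C/\lambda$. Applying this to the children of $x$ gives the same bound for $1/g_x$, and (iii) follows.
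\end{proof}

For $L\in\NN$ let $\Lambda=\{|x|<L\}$. A superscript $\Lambda$ marks the Green functions at energy $E$ of operators restricted to $\Lambda$, and we set $g_x^\Lambda=0$ on $S_L$. For $W=0$, the common value of $g_x^\Lambda$ on $S_i$ is denoted by $\bar g_i$. We write $\PP_L$ and $\EE_L$ for averages over $q_L$ alone.

\begin{lemma}\label{block}
Let $\epsilon>0$. For large $L$ and $E\in I$ there is an event $\Omega_L$, determined by $q_0,\dots,q_{L-1}$, such that $\PP(\Omega_L)\to1$ uniformly in $E$ as $L\to\infty$, and such that the following holds on $\Omega_L$. Let $\|W\|_\infty\le(L\log^4L)^{-1}$, let $0=x_0,x_1,\dots,x_L$ be a path with $x_i\in S_i$, let $0\le i\le j\le L$ and put $x=x_i$. Then, in either real setting,
\begin{enumerate}[{\rm(i)}]
\item $\big|\sum_{i\le a<j}\log|g^\Lambda_{x_a}|+(j-i)\ell\big|\le\epsilon L$ and $|g_x^\Lambda-\bar g_i|\le L^3\|W\|_\infty$;
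\item $\PP_L(|g_x-g_x^\Lambda|>\lambda)\le e^{\epsilon L-2\gamma(L-i)}/\lambda$ for all $\lambda>0$;
\item $\PP_L(|g_x/g_x^\Lambda-1|>1/L)\le e^{\epsilon L-2\gamma(L-i)}$ if $i<L$;
\item $\PP_L(|G_x(x,x_L)|>\lambda)\le e^{\epsilon L-\gamma(L-i)}/\lambda$ for all $\lambda>0$.
\end{enumerate}
\end{lemma}

The proof is deferred to Section \ref{secapp}. We also apply the lemma to blocks that start at a sphere $S_m$. Since $\Omega_L$ does not depend on $W$, a single event then serves all forward trees rooted in $S_m$.

\section{Proof of Theorem \ref{fm}}\label{secfm}

We work in setting (a). The hypotheses on $W$ pass to forward trees, so we may take $y=0$ in \eqref{fmb}.

\begin{proof}[Proof for periodic potentials]
Let $L=2b-1$ be the largest odd integer with $\kappa L\log^4L\le1$. As $\kappa\to0$ we have $L\sim\kappa^{-1}|\log\kappa|^{-4}$, and so $\log p=o(b)$. Define
\[
F_i=\max_{x\in S_{ib}}\ \tfrac12\log\sum_{y\in S_{(i+1)b}\cap\BB_x}|G_x(x,y^-)|^2.
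\]
With $a=\max\{\lfloor n/b\rfloor-1,0\}$, the product formula \eqref{rec} gives
\begin{equation}\label{prod}
\|P_nG\delta_0\|\le e^{F_0+\dots+F_{a-1}}\max_{x\in S_{ab}}\|P_nG_x\delta_x\|.
\end{equation}
On each sphere, $H_x$ depends only on $x\bmod p$, so each maximum involves at most $p$ different numbers. By Lemma \ref{apriori}(i), the last factor in \eqref{prod} has a moment of order $\frac12$ bounded by $Cpk^{2b}$. Likewise $\EE[e^{F_i/2}\mid\Ff_{(i+1)b}]\le Cpk^b\le k^{2b}$, and Jensen's inequality yields
\begin{equation}\label{crude}
\EE[e^{2F_i/b}\mid\Ff_{(i+1)b}]\le k^8.
\end{equation}

For $i<a$, apply Lemma \ref{block} with $\epsilon=\gamma_*/8$ to the block that starts at $S_{ib}$. Consider the event that $\Omega_L$ holds and $|g_u/g_u^\Lambda-1|\le1/L$ for all $u$ with $ib\le|u|<(i+1)b$. These are at most $bp$ different conditions. Given $\Ff_{(i+2)b}$, the event therefore fails with probability at most
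\[
\PP(\Omega_L^c)+bp\,e^{\epsilon L-2\gamma_*b}=o(1).
\]
When it holds, Lemma \ref{block}(i) gives $F_i\le\frac b2\log k+1+\epsilon L-b\ell\le-\gamma_*b/2$. By \eqref{crude} and the Cauchy--Schwarz inequality, for small $\kappa$,
\[
\EE[e^{F_i/b}\mid\Ff_{(i+2)b}]\le e^{-\gamma_*/2}+o(1)\le e^{-\gamma_*/4}.
\]
Since $F_i$ is $\Ff_{ib}$-measurable, this bound can be iterated over the even $i$ and over the odd $i$. We split \eqref{prod} into these two products and the last factor. H\"older's inequality then gives \eqref{fmb} with $t=1/(3b)$.
\end{proof}

For the other two cases we use the following criterion.

\begin{lemma}\label{iter}
Fix $s\in(0,1)$ and $\epsilon,\beta>0$, and let $L$ be large enough. Suppose that for all $x$ and all $y\in\BB_x$ with $|y|=|x|+L\le D$,
\begin{equation}\label{crit}
\EE\big[|G_x(x,y)|^s;\Omega_L\,\big|\,\Ff_{|y|+1}\big]\le k^{-L-1}e^{-\beta L},
\end{equation}
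where $\Omega_L$ belongs to the block that starts at $S_{|x|}$. Then \eqref{fmb} holds with $t=s/L$.
\end{lemma}

\begin{proof}
Let $Z_m=k^{-m}\sum_{x\in S_n}|G_{x_m}(x_m,x)|^s$, where $x_m$ is the ancestor of $x$ in $S_m$. If $m'=m+L+1\le n$, then \eqref{rec}, \eqref{crit} and Lemma \ref{apriori}(i) give
\[
\EE[Z_m;\Omega_L\mid\Ff_{m'}]\le e^{-\beta L}Z_{m'},\qquad\EE[Z_m\mid\Ff_{m'}]\le Ck^{L+1}Z_{m'}.
\]
Using H\"older's inequality on $\Omega_L$ and on its complement, we get for large $L$
\[
\EE[Z_m^{1/L}\mid\Ff_{m'}]\le\Big(e^{-\beta}+(Ck^{L+1})^{1/L}\,\PP(\Omega_L^c)^{1-1/L}\Big)Z_{m'}^{1/L}\le e^{-\beta/2}Z_{m'}^{1/L}.
\]
We iterate until $n-m\le L$, where $\EE Z_m\le Ck^L$. The claim follows because $\|P_nG\delta_0\|^s\le Z_0$.
\end{proof}

It suffices to verify \eqref{crit} for $x=0$. Let $x_0,\dots,x_L=y$ be the path from $0$ to $y$.

\begin{proof}[Proof for arbitrary potentials]
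Write $\gamma_*=\alpha\log k$. The hypothesis $\alpha>\frac{1+\sqrt5}4$ is equivalent to $\frac{2}{2\alpha+1}<2-\frac1\alpha$, and it implies $\frac2{2\alpha+1}<1$. So there are $s\in(0,1)$ and $\beta>0$ with
\[
\min\{s\ell,(2-s)\gamma\}\ge\log k+2\beta\quad\text{on }I.
\]
Let $\epsilon=\beta/3$, let $L$ be large and put $\kappa_0=(L\log^4L)^{-1}$. For $j<L$ let $B_j=\{|g_{x_j}/g^\Lambda_{x_j}-1|>1/L\}$, and let $B_L$ be the sure event. On $\Omega_L$, if $j$ is the first index for which $B_j$ occurs, then
\[
|G(0,y)|\le e^{1+\epsilon L-j\ell}\,|G_{x_j}(x_j,y)|.
\]
Parts (iii) and (iv) of Lemma \ref{block}, together with \eqref{kolm}, now give on $\Omega_L$
\[
\EE_L|G(0,y)|^s\le Ce^{2\epsilon L}\sum_{j=0}^Le^{-s\ell j-(2-s)\gamma(L-j)}\le CL\,k^{-L}e^{-4\beta L/3}.
\]
For large $L$ this implies \eqref{crit}.
\end{proof}

\begin{proof}[Proof for Anderson potentials]
Now $2\gamma>\ell>\log k$ on $I$. Choose $s\in(0,1)$ and $\beta>0$ with $s\ell\ge\log k+2\beta$ on $I$. Let $\epsilon=\beta/3$ and $L=\lfloor\kappa^{-1/2}\rfloor$.

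Eliminating all vertices off the path turns $H^D-E$ and its restriction to $\Lambda$ into Jacobi matrices. For $j<L$ their diagonal entries at $x_j$ differ by
\[
\theta_j=\sum_{u\in N(x_j)\setminus\{x_{j+1}\}}(g_u-g_u^\Lambda).
\]
The resolvent identity for these two matrices reads
\[
G(0,y)=G^\Lambda(0,x_{L-1})G(y,y)+\sum_{j<L}G^\Lambda(0,x_j)\,\theta_j\,G(x_j,y).
\]
On $\Omega_L$ we have $|G^\Lambda(0,x_j)|\le e^{\epsilon L-(j+1)\ell}$. The $\theta_j$ do not depend on the values of $W$ on the path. Averaging over these values bounds $|G(x_j,y)|^s$ by $C\kappa^{-s}$, according to Lemma \ref{apriori}(ii). After that we average over $q_L$, and Lemma \ref{block}(ii) gives $\EE_L|\theta_j|^s\le Ce^{\epsilon L-2s\gamma(L-j-1)}$. Since $2\gamma>\ell$, the left side of \eqref{crit} is at most
\[
CL\kappa^{-s}e^{2\epsilon L-s\ell L}\le CL^3k^{-L}e^{-4\beta L/3}.
\]
For small $\kappa$ this implies \eqref{crit}.
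\end{proof}

\section{The key estimate for delocalization}\label{seckey}

We treat periodic and Anderson potentials together. For $d\in\NN\cup\{\infty\}$ let
\[
W(x)=\kappa\,v(|x|,\,x\bmod k^d),
\]
where the variables $v(n,a)$ are independent of each other and of $Q_r$, and have density $\rho$. For $d=\infty$ this means $W=\kappa Q_A$. Let $\rho_\kappa$ be the density of $W(x)$, and let $x_j$ be the vertex of $S_j$ with number $0$. We use three properties of this model.
\begin{enumerate}[(P1)]
\item The law of $H_x$ does not depend on $x$. Hence functions of $H_{x_j}$ form stationary sequences in $j$.
\item Cyclic permutations of the base $k$ digits at each position preserve the law of $H$, and they act transitively on every sphere.
\item If $|x|\le d$, then $W(x)$ is independent of $Q_r$ and of all other values of $W$.
\end{enumerate}

For almost every $E$, almost surely all $g_x=g_x(E+i0)$ exist and are finite and nonzero. Then $\Im g_x=|g_x|^2\sum_{y\in N(x)}\Im g_y$, so $\{\Im g_0=0\}$ is a tail event for $(\Ff_j)$. Consequently, either all $g_x$ are almost surely real, or $\Im g_x>0$ almost surely for all $x$. Let $\Ss$ be the set of energies of the first kind. For $E\in\Ss$ we are in setting (b).

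Put $\Xi_x=1/g_x-W(x)$, which by \eqref{rec} does not involve $W(x)$. Let $E\in\Ss$ and $j<d$, and let $y=x_{j+1}$ and $y'$ be the first two children of $x_j$. Let $\Gg_j$ be generated by all random variables except $W(y)$ and $W(y')$. Given $\Gg_j$, the sum $g_y+g_{y'}$ has density $\varphi_y*\varphi_{y'}$, where
\[
\varphi_y(t)=t^{-2}\rho_\kappa(1/t-\Xi_y).
\]
Define the $\Gg_j$-measurable event
\[
D_j(M,\theta)=\big\{|\Xi_y|\le1\ \text{ and }\ \varphi_y*\varphi_{y'}\ge\theta\text{ on }[-M,M]\big\}.
\]
On this event, the two free variables can create a resonance at $x_j$ whenever the rest of the tree contributes a self-energy of moderate size.

\begin{theorem}\label{key}
Suppose that $\gamma<\frac12\log k$ on $I$. There are $\kappa_0,\epsilon,c_0,C_0>0$ with the following property. If $0<\kappa\le\kappa_0$ and $E\in I\cap\Ss$, and if
\[
R\ge1,\qquad M,n\ge C_0R,\qquad\theta\ge e^{-\epsilon n},\qquad d\ge n+R,
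\]
then $\PP\big(\bigcup_{n\le j<n+R}D_j(M,\theta)\big)\le1-c_0$.
\end{theorem}

\begin{proof}
Let $\ell^*=\max_I\ell$, and choose $\epsilon\in(0,1)$ with $\ell^*+9\epsilon\le\log k$. A superscript $\eta\in(0,1]$ marks Green functions at $E+i\eta$. Unmarked Green functions are boundary values. No constant below depends on $\eta$, $\kappa$ or $d$.

\smallskip
\emph{Step 1: Conservation of current.} Put $Y_x=\eta+\sum_{u\in N(x)}\Im g_u^\eta$, so that $\Im g_x^\eta=|g_x^\eta|^2Y_x$. Iterating this identity shows that the numbers
\[
\pi_x=|G^\eta(0,x)|^2\,Y_x\big/\Im g_0^\eta
\]
satisfy $\sum_{x\in S_j}\pi_x\le1$. By (P2),
\begin{equation}\label{current}
\EE\,\pi_{x_j}\le k^{-j}.
\end{equation}
Let $Y_i'=Y_{x_i}-\Im g^\eta_{x_{i+1}}$. It satisfies $0<Y_i'\le Y_{x_i}$ and involves only the branches that leave the ray $(x_j)$ at $x_i$. Iterating the same identity along the ray gives
\begin{equation}\label{pi}
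\frac1{\pi_{x_j}}=1+\sum_{i<j}\left|\frac{G^\eta(0,x_i)}{G^\eta(0,x_j)}\right|^2\frac{Y'_i}{Y_{x_j}}.
\end{equation}

\emph{Step 2: Comparison of the $Y_{x_i}$.} The sequence $\xi_i=\log(Y_{x_{i-1}}/Y_{x_i})$ is stationary. Since $\eta\le Y_x\le\eta+k/\eta$, it has mean zero. (Logarithmic averages of this kind are also used in \cite{ASW}.) Moreover $\xi_i\ge2\log|g^\eta_{x_i}|$. By Lemma \ref{apriori}(iii), the negative part of $\xi_i$ is bounded in $L^2$, and therefore $\EE|\xi_i|\le C$.

We now use the argument of the maximal ergodic theorem. Let
\[
U_n=\max_{0\le i\le n}\sum_{i<a\le n}(\xi_a-\epsilon),\qquad A_n=\{U_n=0\}.
\]
Then $U_n=\max\{U_{n-1}+\xi_n-\epsilon,0\}$, and $\EE U_n\ge\EE U_{n-1}$ by stationarity. Hence
\[
0\le\EE[\xi_n-\epsilon;A_n^c]=-\epsilon+\EE[\epsilon-\xi_n;A_n]\le-\epsilon+C\,\PP(A_n)^{1/2}.
\]
So $\PP(A_n)\ge4c_0$ for a constant $c_0>0$, which we now fix. On $A_n$ we have $Y_{x_i}\le e^{\epsilon n}Y_{x_n}$ for all $i\le n$.

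\smallskip
\emph{Step 3: The tunneling amplitude.} Apply Lemma \ref{block} with $L=2b-1$ and a small $\epsilon'<\gamma_*/2$ in place of $\epsilon$, and let $\kappa\le\kappa_0:=(L\log^4L)^{-1}$. By parts (i) and (iii), with probability tending to one as $L\to\infty$,
\[
\Big|\sum_{i<b}\log|g_{x_i}|+b\ell\Big|\le\epsilon'L+2.
\]
By Lemma \ref{apriori}(iii), the expectation of the left side is at most $3\epsilon'b$ for large $L$. Fix such an $L$, with $4\epsilon'\le c_0\epsilon$. Summing over consecutive blocks gives $\EE|\sum_{i<n}\log|g_{x_i}|+n\ell|\le c_0\epsilon n$ for large $n$. Thus the event
\[
T_n=\Big\{\prod_{i<n}|g_{x_i}|\ge e^{-(\ell^*+\epsilon)n}\Big\}
\]
has probability at least $1-c_0$.

\smallskip
\emph{Step 4: A favorable environment.} For $n\le j<n+R$ let $\widehat G_j$ be the Green function on $\BB\setminus\BB_{x_j}$, and let $y,y'$ be the two children of $x_j$ chosen above. The resolvent identity gives, for $i<j$,
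\begin{equation}\label{res}
\begin{gathered}
G(0,x_j)=\widehat G_j(0,x_{j-1})\,G(x_j,x_j),\qquad\frac1{G(x_j,x_j)}=\omega_j-g_y-g_{y'},\\
G(0,x_i)=\widehat G_j(0,x_i)+G(0,x_j)\,\widehat G_j(x_{j-1},x_i),
\end{gathered}
\end{equation}
where
\[
\omega_j=q_j+W(x_j)-E-\widehat G_j(x_{j-1},x_{j-1})-\sum_{u\in N(x_j)\setminus\{y,y'\}}g_u.
\]
By (P3), the quantities $\widehat G_j$, $\omega_j$, $Y_y$ and $Y_i'$ with $i<j$ are $\Gg_j$-measurable.

Consider the following bounds, for all $n\le j<n+R$ and $i<j$:
\begin{gather}
\sum_{n<a\le n+R}|\xi_a|\le\epsilon n,\qquad\sum_{n\le a<n+R}\big|\log|g_{x_a}|\big|\le\epsilon n,\qquad|G(x_j,x_j)|\le e^{\epsilon n},\label{b1}\\
|\omega_j|\le M-1,\qquad|\widehat G_j(0,x_i)|\le e^{\epsilon n},\qquad|\widehat G_j(x_{j-1},x_i)|\le e^{\epsilon n}.\label{b2}
\end{gather}
By Step 2 and Lemma \ref{apriori}, the probability that any of them fails is at most $C(R/n+R/M+n^2e^{-\epsilon n})$. This is below $c_0$ if $C_0$ is large.

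Put $\delta=e^{-(\ell^*+3\epsilon)n}$. Let $\Ee_j\in\Gg_j$ be the event that $D_j(M,\theta)$ occurs, that \eqref{b2} holds for this $j$, and that
\[
|\widehat G_j(0,x_{j-1})|\ge\delta,\qquad Y_i'\le e^{2\epsilon n}Y_y\quad(i<j).
\]
By \eqref{rec} and \eqref{res}, these last two conditions follow from $T_n$, $A_n$ and \eqref{b1}. Suppose now that the conclusion of the theorem is false. Then $A_n$, $T_n$, \eqref{b1}, \eqref{b2} and some $D_j(M,\theta)$ hold simultaneously with probability at least $c_0$. Hence
\begin{equation}\label{sumE}
\sum_{n\le j<n+R}\PP(\Ee_j)\ge c_0.
\end{equation}

\emph{Step 5: The resonance.} Let $\Ee_j'=\Ee_j\cap\{|\omega_j-g_y-g_{y'}|\le\delta\}$. Conditioning on $\Gg_j$ gives $\PP(\Ee_j')\ge2\delta\theta\,\PP(\Ee_j)$. On $\Ee_j'$, \eqref{res} yields $|G(0,x_j)|\ge1$ and then
\[
|G(0,x_i)/G(0,x_j)|\le2e^{\epsilon n}\quad(i<j).
\]
Also $|g_y|\ge\frac12$ there, because $|\Xi_y|\le1$.

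As $\eta\downarrow0$, the finitely many Green functions involved converge almost surely to their boundary values. So for small $\eta$, outside an event of probability $c_0\delta\theta/R$, we have on $\Ee_j'$ both $|G^\eta(0,x_i)/G^\eta(0,x_j)|\le3e^{\epsilon n}$ and $Y_{x_j}\ge|g_y^\eta|^2Y_y\ge Y_y/9$. Then \eqref{pi} gives $1/\pi_{x_j}\le Cne^{4\epsilon n}$. With \eqref{current} and \eqref{sumE} we conclude that
\[
Rk^{-n}\ge\sum_{n\le j<n+R}\EE\,\pi_{x_j}\ge\frac{c_0\delta\theta}{Cne^{4\epsilon n}}\ge\frac{c_0}{Cn}\,e^{\epsilon n}k^{-n}.
\]
Since $R\le n$ and $n\ge C_0$, this is impossible if $C_0$ is large.
\end{proof}

\section{Proof of Theorem \ref{and}(ii), Corollary \ref{cor} and Theorem \ref{per}(ii)}\label{secac}

Let $\mu_v$ be the spectral measure of $\delta_0$ when $W(0)$ is set equal to $v$. Its Borel transform is $1/(v+\Xi_0(z))$. The singular part $\mu_v^{\rm s}$ is carried by $\{E:\Xi_0(E+i0)=-v\}$, and $\int\mu_v\,dv$ is Lebesgue measure \cite{SW}. Hence, for Borel functions $f\ge0$,
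\begin{equation}\label{avg}
\int f(v)\,\mu_v^{\rm s}(I)\,dv\le\int_If\big(-\Xi_0(E+i0)\big)\,\one\{\Xi_0(E+i0)\in\RR\}\,dE.
\end{equation}
On a finite tree $\mu_v=\mu_v^{\rm s}$, and equality holds. Spectral averaging is used in a similar way to exclude singular spectrum in \cite[Proposition 2.2]{AW1}.

\begin{proof}[Proof of Theorem \ref{and}(ii)]
Let $d=\infty$, and let $\kappa\le\kappa_0$ with $\kappa_0$ from Theorem \ref{key}. After changing $\rho$ on a null set, every point of $\{\rho>0\}$ is a Lebesgue density point of this set. We claim that
\begin{equation}\label{claim}
\rho_\kappa(-\Xi_0)=0\quad\text{almost surely, for every }E\in I\cap\Ss.
\end{equation}
Suppose this fails for some $E$. With $y,y'$ the first two children of $x_j$, let
\[
D_j^*=\{\rho_\kappa(-\Xi_y)>0\text{ and }\rho_\kappa(-\Xi_{y'})>0\}.
\]
Given $Q_r$, the variables $\Xi_y$ and $\Xi_{y'}$ are independent and identically distributed, so $\PP(D_j^*)>0$. By stationarity and the zero-one law, almost surely infinitely many $D_j^*$ occur. Choose $R$ with $\PP(\bigcup_{j<R}D_j^*)>1-c_0$, and put $M=C_0R$.

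On $D_j^*$ we have $|\Xi_y|\le\kappa\le1$. By the choice of $\rho$, the functions $\varphi_y$ and $\varphi_{y'}$ are positive on a proportion of $[T,2T]$ and of $[-2T,-T]$ that tends to one as $T\to\infty$. Thus $\varphi_y*\varphi_{y'}$ is positive everywhere. It is lower semicontinuous, being an increasing limit of continuous functions, so it has a positive minimum on $[-M,M]$. Hence $\PP(\bigcup_{j<R}D_j(M,\theta))>1-c_0$ for some $\theta>0$. By stationarity the same holds for the union over $n\le j<n+R$. For large $n$ this contradicts Theorem \ref{key}, and \eqref{claim} is proved.

For almost every $E\notin\Ss$, the number $\Xi_0$ is almost surely not real. So \eqref{avg} with $f=\rho_\kappa$ shows that the spectral measure of $\delta_0$ is almost surely absolutely continuous in $I$. By (P1), the same is true for $\delta_x$ and $H_x$, simultaneously for all $x$.

We conclude with the induction of \cite[Lemma 2.2]{FLSSS}. Let $\psi$ lie in the singular subspace of $H_x$ belonging to $I$. Then $\delta_x$ is orthogonal to the cyclic subspace of $\psi$, so $H_x$ acts on this subspace as $\bigoplus_{y\in N(x)}H_y$. Therefore $\psi(x)=0$, and each $\psi|_{\BB_y}$ lies in the singular subspace of $H_y$ belonging to $I$. Starting at the root, we find $\psi=0$.
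\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $q\equiv0$ and $|E|\le2\sqrt k$, a product of $n$ transfer matrices has norm at most $Cn$. Fix $n$ with $Cn<k^{n/2}$. If $K$ is small, then by continuity all products of $n$ transfer matrices with $|q_j|\le K$ and $|E|\le2\sqrt k+2K$ have norm below $k^{n/2}$. So $\gamma<\frac12\log k$ on this energy interval. For $\kappa\le K$ the interval contains the spectrum, and Theorem \ref{and}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}(ii)]
Choose $I$ so that its interior meets $\Sigma$ and $\gamma<\frac12\log k$ on $I$. Let $\rho$ be uniform on $[-1,1]$, and put
\[
d=\lfloor\kappa^{-1}|\log\kappa|^5/\log k\rfloor,\qquad L=\lceil4|\log\kappa|/\gamma_*\rceil.
\]
Then $W$ has the admissible period $k^d$. We find a set $I_\kappa\subset I$ of positive measure that is disjoint from $\Ss$.

Let $j+L+2\le d$, and let $y,y'$ be the first two children of $x_j$. Apply Lemma \ref{block}, with parameter $\gamma_*$ in place of $\epsilon$, to the block that starts at $S_{j+2}$. Put
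\[
\Xi_y^\Lambda=q_{j+1}-E-\sum_{u\in N(y)}g_u^\Lambda,\qquad a=\PP\big(|\Xi_y^\Lambda|\le\kappa/4\,\big|\,Q_r\big).
\]
The number $\EE a$ does not depend on $j$. Equality in \eqref{avg} for the tree of depth $L$ gives
\[
\int_I\EE a\,dE=\int_{-\kappa/4}^{\kappa/4}\EE\,\mu_v(I)\,dv.
\]
As $\kappa\to0$ we have $L\to\infty$, and these measures $\mu_v$ converge weakly to the spectral measure of $h$ at the origin, uniformly in $v$ and $W$. The limit almost surely has support $\Sigma$. So the integral is at least $c\kappa$, and for a suitable constant $c_1>0$ the set $I_\kappa=\{E\in I:\EE a\ge c_1\kappa\}$ has positive measure.

Suppose that $E\in I_\kappa\cap\Ss$. Integrating over $q_{j+1}$ first, we get $\EE[a;\Omega_L^c]\le C\kappa\,\PP(\Omega_L^c)=o(\kappa)$. On $\Omega_L$, Lemma \ref{block}(i) shows that $a>0$ confines $q_{j+1}$ to an interval of length $C\kappa L^3$, determined by the later $q_i$. By the Cauchy--Schwarz inequality, $\EE[a^2;\Omega_L]\ge c\kappa L^{-3}$. Since $\Xi^\Lambda_y$ and $\Xi^\Lambda_{y'}$ are independent and identically distributed given $Q_r$, this expectation is the probability of
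\[
\Omega_L\cap\{|\Xi_y^\Lambda|\le\kappa/4,\ |\Xi_{y'}^\Lambda|\le\kappa/4\}.
\]
This event is independent of $\Ff_{j+L+3}$. By Lemma \ref{block}(ii), on $\Omega_L$ the differences $|\Xi_y-\Xi_y^\Lambda|$ and $|\Xi_{y'}-\Xi_{y'}^\Lambda|$ exceed $\kappa/4$ with conditional probability at most $C\kappa^{-1}e^{-\gamma_*L}\le C\kappa^3$. Hence the event
\[
D_j^*=\{|\Xi_y|\le\kappa/2,\ |\Xi_{y'}|\le\kappa/2\}\in\Ff_{j+1}
\]
satisfies $\PP(D_j^*\mid\Ff_{j+L+3})\ge c\kappa L^{-3}$.

Let $R=\lceil C_1L^4/\kappa\rceil$ and $n=\lceil C_0R\rceil$. For small $\kappa$ we have $n+R+L+2\le d$. Using every $(L+2)$th index, we obtain $\PP(\bigcup_{n\le j<n+R}D_j^*)>1-c_0$ if the constant $C_1$ is large.

On $D_j^*$, both $\varphi_y(t)$ and $\varphi_{y'}(t)$ are at least $1/(2t^2)$ for $|t|\ge2/\kappa$. Put $M=\kappa^{-2}$. Integrating over $t\in[2M,3M]$ gives $\varphi_y*\varphi_{y'}\ge\theta:=M^{-3}/576$ on $[-M,M]$, so $D_j^*\subset D_j(M,\theta)$. For small $\kappa$ all hypotheses of Theorem \ref{key} are met, and we have a contradiction.

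Thus $\Im g_0(E+i0)>0$ almost surely, for almost every $E\in I_\kappa$. By Fubini's theorem, almost every realization of $W$ has the required property.
\end{proof}

\section{Proof of Lemma \ref{block}}\label{secapp}

Let $h_J$ be the restriction of $h$ to an integer interval $J$ with $|J|$ sites. We use two known facts, both uniform in $E\in I$. The first is the Wegner estimate (see \cite{AW2}),
\begin{equation}\label{weg}
\PP\big(\|(h_J-E)^{-1}\|>\lambda\big)\le C|J|/\lambda.
\end{equation}
The second is the large deviation bound of Tsay \cite{T}, in the form of \cite[Lemma 2.3]{JZ} after rescaling by $\sqrt k$. For every $\epsilon'>0$ there are $C,c>0$ with
\begin{equation}\label{ldt}
\PP\Big(\big|\log|\det(h_J-E)|-|J|\,\ell\big|>\epsilon'|J|\Big)\le Ce^{-c|J|}.
\end{equation}

\emph{The event.} Put $r=\lceil A\log L\rceil$ with a large constant $A$. Let $\Omega_L$ be the event that the following hold, with all intervals contained in $[0,L-1]$:
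\begin{enumerate}[(1)]
\item $\|(h_J-E)^{-1}\|\le L\log^3L$ whenever $|J|\le2r+1$;
\item $|\det(h_J-E)|\ge k^{r/2}L^4$ whenever $|J|=r$;
\item $\big|\log|\det(h_{[j,L-1]}-E)|-(L-j)\ell\big|\le\epsilon L/10$ for $j\le L-r$;
\item $\|(h_J-E)^{-1}\|\le L^{1/5}$ for $J=[j,\min\{j+r,L-1\}]$, except for at most $L^{9/10}$ indices $j$.
\end{enumerate}
By \eqref{weg}, condition (1) fails with probability $O(1/\log L)$. By \eqref{weg} and Markov's inequality, (4) fails with probability $O(rL^{-1/10})$. By \eqref{ldt}, (2) and (3) fail with probability $O(Le^{-cr})=o(1)$. From now on we work on $\Omega_L$, with $L$ large.

\smallskip
\emph{The radial resolvents.} We use a geometric resolvent expansion as in \cite{FS}. Let $R_i=(h_{[i,L-1]}-E)^{-1}$ and $\sigma_i=\max_a\sum_b|R_i(a,b)|$. For $a\in[i,L-1]$ let $J=[a-r,a+r]\cap[i,L-1]$ and $R_J=(h_J-E)^{-1}$. An endpoint $a'$ of $J$ that is not an endpoint of $[i,L-1]$ has distance $r$ from $a$. Let $J'$ consist of the $r$ sites from $a$ to $a'$, excluding $a$. Cramer's rule, (1) and (2) give
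\[
|R_J(a,a')|=\frac{k^{r/2}\,|R_J(a,a)|}{|\det(h_{J'}-E)|}\le L^{-2}.
\]
The resolvent identity therefore yields
\begin{equation}\label{row}
\sum_b|R_i(a,b)|\le\sqrt{2r+1}\,\|R_J\|+2\sqrt k\,L^{-2}\sigma_i.
\end{equation}
Taking the maximum over $a$ and using Schur's test, we get $\|R_i\|\le\sigma_i\le\frac12L\log^4L$. Taking $a=i$ in \eqref{row} and using (4), we see that $n_i:=\|R_i\delta_i\|$ is at most $L^{1/4}$ for all but $L^{9/10}$ indices. We put $n_L=0$.

\smallskip
\emph{Proof of {\rm(i)}.} Let $x\in S_j$ with $j<L$. For $W=0$, the restriction of $H_x$ to $\Lambda$ is unitarily equivalent to a direct sum of copies of the $h_{[i,L-1]}$ with $i\ge j$. Here $\delta_x$ corresponds to the first basis vector of $h_{[j,L-1]}$. Since $\|W\|_\infty\max_i\|R_i\|\le\frac12$, a Neumann series gives
\[
\|G_x^\Lambda\|\le L\log^4L,\qquad|g_x^\Lambda-\bar g_j|\le2\|W\|_\infty n_j^2\le L^3\|W\|_\infty.
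\]
In view of \eqref{rec}, it follows that $|g_x^\Lambda|$ and $|\bar g_j|$ always lie in $[L^{-2},L^2]$.

If $n_j,n_{j+1}\le L^{1/4}$, then $|1/\bar g_j|\le CL^{1/4}$, and so $|g_x^\Lambda/\bar g_j-1|\le CL^{-1/4}$. Treating the other indices by the crude bound, we obtain
\[
\sum_{j<L}\max_{x\in S_j}\big|\log|g_x^\Lambda/\bar g_j|\big|\le CL^{3/4}+8L^{9/10}\log L=o(L).
\]
Finally, $\prod_{j\le a<L}\bar g_a=1/\det(h_{[j,L-1]}-E)$. This product is controlled by (3) for $j\le L-r$, and its logarithm is $O(r\log L)$ for larger $j$. This proves (i), even with $\epsilon/3$ in place of $\epsilon$.

\smallskip
\emph{Proof of {\rm(ii)}--{\rm(iv)}.} For $i=L$ the claims follow from Lemma \ref{apriori}(i). Let $x\in S_i$ with $i<L$, and define a vector $v$ on $S_L\cap\BB_x$ by $v(y)=G_x^\Lambda(x,y^-)$. By \eqref{rec} and the bound just proved,
\[
\|v\|^2\le k^{L-i}e^{2\epsilon L/3-2\ell(L-i)}=e^{2\epsilon L/3-2\gamma(L-i)}.
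\]
The Schur complement formula gives
\[
g_x-g_x^\Lambda=\langle v,G_xv\rangle,\qquad G_x(x,x_L)=\langle v,G_x\delta_{x_L}\rangle.
\]
The compression of $G_x$ to $S_L$ has the form $(A'+q_L)^{-1}$ with $A'$ real symmetric, and neither $A'$ nor $v$ depends on $q_L$. So (ii) and (iv) follow from \eqref{boole}. Since $|g_x^\Lambda|\ge L^{-2}$, the choice $\lambda=L^{-3}$ in \eqref{boole} gives (iii). \qed

\end{document}
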